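\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\smax}{\hat{\sigma}_{\max}}
\newcommand{\ksum}{\kappa_{\Sigma}^c}

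\title{Optimal Concentration by Multi-step Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paulin proved Gaussian concentration for the stationary distribution of a reversible Markov chain, with a constant proportional to $\sum_{k}(1-\kappa_k)$, where $\kappa_k$ is the coarse Ricci curvature of $k$ steps. We show that this sum can be replaced by $K/\kappa_K$ for any single $K$ with $\kappa_K>0$, however negative the curvature is at shorter times. For general lower bounds on the multi-step curvatures, we then prove a tail bound on the whole range of deviations. Its exponent, and the corresponding Gaussian constant, are optimal as the time scale tends to infinity. The same method gives Bernstein inequalities involving the local dimension, moment bounds, and Gaussian concentration in terms of the mixing time. We also give a bound for MCMC empirical averages, and show that reversibility cannot be dropped.
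\end{abstract}

\noindent\emph{AMS subject classifications:} 60E15, 60J05, 60J10.\\
\emph{Keywords:} Ricci curvature, Markov chain, concentration inequality, relative entropy, mixing time.

\section{Introduction}
For a Markov kernel $P$ on a metric space $(\Omega,d)$, the coarse Ricci curvature of $k$ steps is
\[\kappa_k=1-\sup_{x\ne y}\frac{W_1(P^k_x,P^k_y)}{d(x,y)},\]
where $P_x^k$ is the law after $k$ steps from $x$, and $W_1$ is the Wasserstein distance. Ollivier \cite{Ollivier} developed the case $k=1$. Paulin \cite{Paulin} used general $k$ to treat chains whose contraction only becomes visible after many steps.

Suppose that the chain is reversible with stationary distribution $\pi$, and that its mean square jump is at most $1$ from every state. Paulin's concentration theorem \cite[Theorem 3.15]{Paulin} states that every 1-Lipschitz $f$ satisfies
\begin{equation}\label{eqPaulin}
\PP_\pi(|f-\pi(f)|\ge t)\le 2\exp\left(-\frac{t^2}{\ksum}\right),\qquad \ksum:=\sum_{k\ge0}(1-\kappa_k).
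\end{equation}
If $\kappa_K>0$, then $\ksum\le MK/\kappa_K$, with $M:=\sup_k(1-\kappa_k)$. The factor $M$ measures the negative curvature at times shorter than $K$, and it can be large enough to make \eqref{eqPaulin} trivial. It does not appear in the spectral gap bound $\gamma\ge\kappa_K/K$ of the same paper, but a spectral gap only gives exponential tails. One can also avoid $M$ by applying the one-step theory to $P^K$, but then the constant is $K^2/\kappa_K$.

We show that neither loss is necessary. If $\kappa_K>0$ for one value of $K$, then
\[\E_\pi\,\e^{\lambda(f-\pi(f))}\le\cosh(\lambda/2)^{2K/\kappa_K},\quad\text{and so}\quad \PP_\pi(|f-\pi(f)|\ge t)\le2\exp\left(-\frac{\kappa_Kt^2}{K}\right).\]
Thus $\pi$ obeys the same Laplace transform bound as a binary cube of dimension $2K/\kappa_K$.

We then determine how much concentration the multi-step curvature implies. Given constraints $1-\kappa_{Nk}\le a_k$ for $k\ge1$, we bound the probability of a deviation of about $Nt$ by $\exp(-NI_a(t))$, where $I_a$ is the value of a convex minimisation problem over sequences. Birth and death chains show that $I_a(t)$ is the best possible exponent as $N\to\infty$, for every $t$. For the single constraint $\kappa_N\ge\kappa$, with $0<\kappa<1$, the answer is
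\[I_a(t)=\sum_{j\ge0}\Psi\left(\kappa(1-\kappa)^jt\right),\qquad \Psi(v)=v\log\frac{1+v}{1-v},\]
and the best subgaussian constant is asymptotic to $N(2-\kappa)/(4\kappa)$.

The factor $M$ arises when one follows the Lipschitz constant of $P^kf$ through all times $k$. We follow a measure instead. Under a reversible chain, a measure has to lose entropy in order to move, whatever the curvature is. Curvature is only needed to know that it has moved.

The definitions are collected in Section \ref{SecPrelim}, and the theorems are stated in Section \ref{SecResults}. Section \ref{SecAppl} treats a Metropolis chain on a cycle, the critical Curie-Weiss model, and a counterexample without reversibility. The proofs are in Section \ref{SecProofs}.

Some comments on earlier work are in order. Concentration under one-step contraction is studied in \cite{Marton,DGW,Ollivier,ELL,FathiShu,JMR}, and for empirical averages in \cite{JoulinOllivier}. Bounds that sum or integrate contraction coefficients over time appear in \cite{DGW,Chatterjee,Luczak,GLWY,Paulin}. Recent work treats diffusions that contract with a prefactor \cite{Monmarche}, and contraction up to an additive error \cite{Pedrotti}. We know of no earlier Gaussian bound of order $K/\kappa_K$ under the sole curvature assumption $\kappa_K>0$. The route through a modified log-Sobolev inequality is closed, since one-step curvature does not bound its constant \cite{Munch} without further hypotheses \cite{CMS}.

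Several ingredients of our proofs are known. Deriving a transport inequality from entropy dissipation is the idea of Otto and Villani \cite{OttoVillani}, and the passage to tail bounds by conditioning is Marton's \cite{Marton}. The comparison of a forward step with a backward step is in the spirit of Lyons and Zheng \cite{LyonsZheng}. The function $\Psi$ occurs in the sharp speed-entropy inequality of Gou\"ezel, Math\'eus and Maucourant \cite{GMM} for random walks on groups, which refines the Varopoulos-Carne bound. It also occurs in Dechant's speed limit \cite{Dechant} for continuous time chains. Our Lemma \ref{lemdiss} is a discrete time relative of these, based on an inequality of Nishiyama and Sason \cite{NS}. Lipschitz functions maximising the Laplace transform were studied by Alon, Boppana and Spencer \cite{ABS}.

\section{Preliminaries}\label{SecPrelim}
Let $P$ be a Markov kernel on a Polish metric space $(\Omega,d)$ with at least two points. We write $P_x^k=P^k(x,\cdot)$, $\mu(f)=\int f\dd\mu$, and $\|\cdot\|_p$ for the norm of $L^p(\pi)$. The following assumption is in force everywhere except in Section \ref{SecNonrev}.

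\begin{assumption}[Reversibility]
The measure $\Pi(\dd x,\dd y):=\pi(\dd x)P(x,\dd y)$ is symmetric, for a probability measure $\pi$. The measures $\pi$ and $P_x^k$ have finite first moments.
\end{assumption}

\subsection{Ricci curvature and step size}
Let $\LL$ be the set of 1-Lipschitz functions $g$ with $\pi(g)=0$. By Kantorovich duality, $W_1(\mu,\nu)=\sup_{g\in\LL}(\mu(g)-\nu(g))$. We define $\kappa_k$, $\ksum$ and $M$ as in the introduction, and we allow $\kappa_k=-\infty$. When $\kappa_k$ is finite, $P^kg$ is $(1-\kappa_k)$-Lipschitz for $g\in\LL$. Hence, for finite curvatures,
\begin{equation}\label{eqcontr}
W_1(\mu P^k,\nu P^k)\le(1-\kappa_k)W_1(\mu,\nu),\qquad 1-\kappa_{k+l}\le(1-\kappa_k)(1-\kappa_l).
\end{equation}
Whenever $\kappa_K>0$, we put
\[\tau_K:=K/\kappa_K.\]

\begin{definition}[Step size]
Following \cite{Ollivier,Paulin}, let
\[J(x):=\int d(x,y)P(x,\dd y),\qquad\hat\sigma(x)^2:=\int d(x,y)^2P(x,\dd y),\qquad\smax:=\sup_x\hat\sigma(x).\]
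The \emph{granularity} is $\sigma_\infty:=\frac12\sup_x\mathrm{diam}\,\mathrm{Supp}\,P_x$. The \emph{local variance} is $\sigma_*^2(x):=\sup_{g\in\LL}\Var_{P_x}(g)$. In those papers the local variance is written $\sigma^2(x)/n(x)$, with $n(x)$ the local dimension.
\end{definition}

If $\smax$ is finite, we rescale the metric so that $\smax\le1$. This does not change the curvatures. Then $W_1(\delta_x,P_x^K)\le K$, so $d(x,y)\le2K+(1-\kappa_K)d(x,y)$. Therefore
\begin{equation}\label{eqdiam}
\mathrm{diam}(\Omega)\le2\tau_K\qquad\text{if }\smax\le1\text{ and }\kappa_K>0.
\end{equation}

\subsection{Relative entropy and mixing time}
For probability measures $\mu\ll\rho$, let $H(\mu|\rho):=\int\log(\dd\mu/\dd\rho)\,\dd\mu$. This is jointly convex, and every bounded $\xi$ satisfies
\begin{equation}\label{eqDV}
\mu(\xi)\le H(\mu|\rho)+\log\rho(\e^\xi).
\end{equation}
For $x,y\in[-1,1]$, the relative entropy of the distributions on $\{-1,1\}$ with means $x$ and $y$ is
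\[\kl(x,y):=\frac{1+x}2\log\frac{1+x}{1+y}+\frac{1-x}2\log\frac{1-x}{1-y}\in[0,\infty].\]
We set $\Psi(v):=\kl(v,-v)=v\log\frac{1+v}{1-v}$ for $0\le v<1$, and $\Psi(v):=\infty$ for $v\ge1$. The function $\Psi$ is convex and nondecreasing, and $\Psi(v)\sim2v^2$ as $v\to0$.

The mixing time is $\tmix:=\min\{k:\sup_x\dtv(P_x^k,\pi)\le1/4\}$. We use the known fact \cite{DLM} that every Markov kernel $Q$ satisfies
\begin{equation}\label{eqDobr}
H(\mu Q|\rho Q)\le\sup_{x,y}\dtv(Q_x,Q_y)\cdot H(\mu|\rho).
\end{equation}

\section{Results}\label{SecResults}
Section \ref{SecSingle} gives bounds that use a single time scale. Section \ref{SecProfile} gives the optimal bound under general curvature constraints. Section \ref{SecVariable} allows the step size to vary, and Section \ref{SecMCMC} concerns empirical averages.

\subsection{Concentration from a single time scale}\label{SecSingle}
\begin{thm}[Comparison with the binary cube]\label{thmcube}
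Suppose that $\smax\le1$ and $\kappa_K>0$ for some $K\ge1$. Let $\tau:=\min(K/\kappa_K,\ksum)$. Then for every 1-Lipschitz $f$ and every $\lambda\in\R$,
\[\E_\pi\,\e^{\lambda(f-\pi(f))}\le\cosh(\lambda/2)^{2\tau}\le\e^{\tau\lambda^2/4}.\]
In particular, $\PP_\pi(|f-\pi(f)|\ge t)\le2\exp(-t^2/\tau)$ for all $t\ge0$.
\end{thm}

\begin{remark}
The theorem contains \eqref{eqPaulin}. If $1-\kappa_k\le C\e^{-\alpha k}$ for all $k$, with $\alpha>0$, it gives the constant $2\lceil\log(2C)/\alpha\rceil$, whereas summing the series gives $C/(1-\e^{-\alpha})$.

The walk on $\{0,1\}^n$ that jumps to a uniform point at Hamming distance at most one has $\kappa_1=2/(n+1)$. Here the bound is $\cosh(\lambda/2)^{n+1}$, and the centred sum of the coordinates has Laplace transform $\cosh(\lambda/2)^n$.
\end{remark}

Converting a mixing time bound into a curvature bound costs the logarithm of the diameter \cite[Proposition 3.3]{Paulin}. For concentration, this cost can be avoided.

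\begin{thm}[Concentration from the mixing time]\label{thmmix}
If $\smax\le1$ and $\tmix<\infty$, then for every 1-Lipschitz $f$ and $t\ge0$,
\[\PP_\pi(|f-\pi(f)|\ge t)\le2\exp\left(-\frac{t^2}{4\tmix}\right).\]
\end{thm}

\subsection{The optimal bound for a curvature profile}\label{SecProfile}
\begin{definition}[Profiles and admissible sequences]
A \emph{profile} is a sequence $a=(a_k)_{k\ge1}$ in $[0,\infty]$ with $a_k<1$ for some $k$. A sequence $(u_j)_{j\ge0}$ in $[0,\infty)$ is \emph{admissible} if
\[u_{j+k}\le a_ku_j\qquad\text{for all $j\ge0$ and all $k\ge1$ with $a_k<\infty$.}\]
Admissible sequences decay geometrically. For $t\ge0$, let
\[I_a(t):=\inf\Big\{\sum_j\Psi(u_j):\ u\text{ admissible},\ \sum_ju_j>t\Big\},\qquad T_a:=\sup_{u\ne0\text{ admissible}}\frac{(\sum_ju_j)^2}{\sum_ju_j^2}.\]
\end{definition}

One should think of $u_j$ as the speed, during the $j$th block of time, of a measure returning to equilibrium. The value $a_k=\infty$ imposes no constraint.

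\begin{thm}[Concentration for a curvature profile]\label{thmprofile}
Let $a$ be a profile and $N\ge1$ an integer. Suppose that
\begin{equation}\label{eqhyp}
\smax\le1\qquad\text{and}\qquad1-\kappa_{Nk}\le a_k\quad\text{for all }k\ge1.
\end{equation}
Then for every 1-Lipschitz $f$, $t\ge0$ and $\lambda\in\R$,
\begin{align}
\PP_\pi\left(f-\pi(f)>(N+1)t+\tfrac12\right)&\le\exp\big(-(N+1)I_a(t)\big),\label{eqtail}\\
\E_\pi\,\e^{\lambda(f-\pi(f))}&\le\exp\big((NT_a+2)\lambda^2/8\big).\label{eqgauss}
\end{align}
\end{thm}

The next theorem shows that neither $I_a$ nor $T_a$ can be improved.

\begin{thm}[Optimality]\label{thmopt}
Let $a$ be a profile with $\inf_ka_k^{1/k}>0$. Consider all reversible chains satisfying \eqref{eqhyp}, and all 1-Lipschitz $f$. Let $p_N(t)$ be the supremum of the left hand side of \eqref{eqtail} over this class. Let $v_N$ be the least constant such that $\E_\pi\e^{\lambda(f-\pi(f))}\le\e^{v_N\lambda^2/2}$ for all $\lambda$ throughout this class. Then
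\[\lim_{N\to\infty}\frac{\log p_N(t)}N=-I_a(t)\quad\text{for every }t\ge0,\qquad\text{and}\qquad\lim_{N\to\infty}\frac{v_N}N=\frac{T_a}4.\]
The same limits hold if only finite birth and death chains with the graph distance are allowed.
\end{thm}

\begin{remark}
The condition on $a$ excludes only a degenerate case. Indeed, the absolute spectral gap $\gamma^*$ satisfies $(1-\gamma^*)^k\le1-\kappa_k$ by \cite[Proposition 3.5]{Paulin}. So if $\inf_ka_k^{1/k}=0$, then \eqref{eqhyp} forces the stationary chain to be an i.i.d.\ sequence. The optimality is asymptotic in $N$; we do not determine $p_N(t)$ or $v_N$ for fixed $N$.
\end{remark}

By \eqref{eqcontr}, the single constraint $\kappa_N\ge\kappa$ corresponds to the profile $a_k=(1-\kappa)^k$. For this profile, both variational problems can be solved explicitly.

\begin{proposition}[The geometric profile]\label{propgeom}
If $a_k=(1-\kappa)^k$ with $0<\kappa\le1$, then
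\[I_a(t)=\sum_{j\ge0}\Psi\left(\kappa(1-\kappa)^jt\right),\qquad T_a=\frac{2-\kappa}\kappa.\]
\end{proposition}
\begin{proof}
Let $u$ be admissible with sum $s$. The sequence $g_j:=\kappa(1-\kappa)^js$ is also admissible with sum $s$. Since $\sum_{j\ge m}u_j\le(1-\kappa)^ms=\sum_{j\ge m}g_j$, the partial sums $R_m:=\sum_{j\le m}(u_j-g_j)$ are nonnegative, and they tend to $0$. Let $\phi(v)$ be $v^2$ or $\Psi(v)$. In the second case we may assume $g_0<1$, since otherwise $\Psi(u_0)=\infty$. Convexity and summation by parts give
\[\sum_j\big(\phi(u_j)-\phi(g_j)\big)\ge\sum_j\phi'(g_j)(u_j-g_j)=\sum_j\big(\phi'(g_j)-\phi'(g_{j+1})\big)R_j\ge0.\]
So geometric sequences are extremal in both problems. The formulas follow, for $I_a(t)$ by letting $s\downarrow t$.
\end{proof}

\subsection{Variable step size and local dimension}\label{SecVariable}
The next two results do not require $\smax<\infty$. We have not optimised their numerical constants.

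\begin{thm}[Bernstein inequality]\label{thmbern}
Suppose that $\kappa_K>0$, and let $S:\Omega\to[0,\infty)$ be Lipschitz. Assume one of the following.
\begin{enumerate}
\item[(i)] $\hat\sigma^2\le S$. In this case let $B:=0$.
\item[(ii)] $\sigma_*^2\le S$, and $B:=\min(\sigma_\infty,\sup_xJ(x))$ is finite.
\end{enumerate}
Then for every 1-Lipschitz $f$ and $r\ge0$,
\[\PP_\pi\left(f-\pi(f)>\sqrt{5\tau_K\pi(S)\,r}+\big(5\tau_K\|S\|_{\Lip}+3B\big)r\right)\le\e^{-r}.\]
\end{thm}

\begin{thm}[Moment bound]\label{thmmom}
If $\kappa_K>0$, then for every 1-Lipschitz $f$ and every real $p\ge2$,
\[\|f-\pi(f)\|_p\le\sqrt{2(p-1)\tau_K}\;\|\hat\sigma\|_p.\]
\end{thm}

\begin{remark}
Theorem 3.17 of \cite{Paulin}, which does not assume reversibility, has a Gaussian constant of order $M^2\tau_K\pi(S)$ and an exponential scale of order $M^2\tau_K\|S\|_{\Lip}+M\sigma_\infty$. For reversible chains, Theorem \ref{thmbern} removes every factor $M$. It also keeps the local dimension when $\sigma_\infty=\infty$, provided that the mean jump is bounded. Theorem \ref{thmmom} is the bound of \cite[Theorem 3.14]{Paulin} with $\ksum$ replaced by $4\tau_K$.
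\end{remark}

\subsection{MCMC empirical averages}\label{SecMCMC}
\begin{thm}[Bernstein inequality for empirical averages]\label{thmmcmc}
Suppose that $\smax\le1$ and $\kappa_K>0$. Let $X_1,X_2,\ldots$ be the chain with $X_1\sim\pi$, and let $f$ be 1-Lipschitz. Then for $n\ge1$ and $t\ge0$,
\[\PP\left(\frac1n\sum_{i=1}^nf(X_i)-\pi(f)\ge t\right)\le\exp\left(-\frac{nt^2}{2\tau_K\big(\tau_K+(K-1)t\big)}\right).\]
\end{thm}

\begin{remark}
Unlike the bounds in \cite[Section 3.5]{Paulin}, this involves neither $\sigma_\infty$ nor the curvature before time $K$. Those bounds do allow any starting point, whereas for an initial distribution $q$ we must multiply ours by $\|\dd q/\dd\pi\|_\infty$. The proof uses the transport-information method of \cite{GLWY}. For $K=1$, the underlying inequality is essentially that of \cite{FathiShu}.
\end{remark}

\section{Applications}\label{SecAppl}
The first example shows that Theorem \ref{thmcube} can give the correct order when \eqref{eqPaulin} is no better than the diameter bound. The second removes a logarithm from a bound in \cite{Paulin}. The third shows that reversibility is needed.

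\subsection{A Metropolis chain on a cycle}
Let $\Omega=\ZZ/2n\ZZ$ with the graph distance, write $|x|:=d(x,0)$, and let $\pi(x)\propto2^{-|x|}$. Each neighbour is proposed with probability $1/4$. Moves towards $0$ are accepted, and moves away from $0$ are accepted with probability $1/2$.

\begin{proposition}[Curvature on the cycle]
For large $n$, we have $\kappa_{9n}\ge9/10$ and $\ksum\ge n^2/5$.
\end{proposition}
\begin{proof}
The process $|X_k|$ is a lazy birth and death chain, so it is monotone. Its drift is at most $-1/8$ away from $0$. We can therefore couple any two copies so that both are at $0$ when a dominating copy started from $n$ first reaches $0$. By Azuma's inequality, this happens by time $9n$ except with probability $\e^{-cn}$, for some $c>0$. Hence $1-\kappa_{9n}\le n\e^{-cn}$.

Let $g(x):=\min(x,n-x)$ for $0\le x\le n$, and $g(-x):=-g(x)$. This function is 1-Lipschitz, and $P^kg(0)=P^kg(n)=0$ by symmetry. Thus paths from $n-1$ that hit $\{0,n\}$ by time $k$ contribute zero to $P^kg(n-1)$, and the other paths contribute nonnegative values. By the gambler's ruin formula and the law of large numbers, with probability $1/2-o(1)$ the path avoids $\{0,n\}$ and is at $n-k/8+o(n)$ at all times $k\le4n$. For $2n\le k\le4n$ and large $n$, it follows that $1-\kappa_k\ge P^kg(n-1)-P^kg(n)\ge n/10$.
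\end{proof}

Theorem \ref{thmcube} gives the bound $2\exp(-t^2/(10n))$. The order $n$ of the constant is correct, because $\pi(n)$ is of order $2^{-n}$. The constant in \eqref{eqPaulin} is at least of the order of the squared diameter.

\subsection{Curie-Weiss model}
The critical Curie-Weiss distribution on $\{-1,1\}^n$ is $\pi(\omega)\propto\exp(\frac1n\sum_{i<j}\omega_i\omega_j)$. In \cite[Section 4.2.2]{Paulin}, Gaussian concentration is proven with a constant of order $n^{3/2}\log n$, and the logarithm is expected to be unnecessary. The Glauber dynamics is reversible and changes at most one spin per step. Its mixing time is $O(n^{3/2})$ by \cite[Theorem 2]{LLP}. Theorem \ref{thmmix} therefore gives the following.

\begin{proposition}[Critical concentration without the logarithm]
There is a universal constant $C$ such that every $f$ that is 1-Lipschitz for the Hamming distance satisfies
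\[\PP_\pi(|f-\pi(f)|\ge t)\le2\exp\left(-\frac{t^2}{Cn^{3/2}}\right)\quad\text{for all }t\ge0.\]
\end{proposition}

The order is optimal, since the total magnetisation fluctuates on the scale $n^{3/4}$. This particular bound may also be accessible by log-Sobolev methods specific to the model. The argument here uses only the mixing time.

\subsection{A chain without reversibility}\label{SecNonrev}
\begin{proposition}[Reversibility is necessary]
For arbitrarily large $K$, there is a finite chain with jumps of length at most $1$ and $\kappa_K=1$, and a 1-Lipschitz $f$ with $\Var_\pi(f)\ge K^2/64$.
\end{proposition}
\begin{proof}
Let $m$ be odd, $K=2m-1$, and $\Omega=\{-1,1\}^K$. A step deletes the first coordinate and appends a new uniform sign. Let $d$ be the distance in the undirected graph of possible transitions. Every $P_x^K$ equals the uniform distribution $\pi$, so $\kappa_K=1$. The function
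\[f(x):=\frac12\sum_{j=0}^{m-1}\mathrm{sign}(x_{j+1}+\ldots+x_{j+m})\]
changes by at most $1$ in a step, so it is 1-Lipschitz. Its covariance with $x_1+\ldots+x_K$ equals $\frac m2\E_\pi|x_1+\ldots+x_m|$, which is at least $\frac m2\sqrt{m/2}$ by Khintchine's inequality. By Cauchy-Schwarz, $\Var_\pi(f)\ge m^3/(8K)\ge K^2/64$.
\end{proof}

\section{Proofs of concentration results}\label{SecProofs}
We first relate the speed of a measure to its loss of entropy. We then prove the bounds for $\smax\le1$, and construct the chains showing optimality. The last two subsections treat variable step sizes and empirical averages.

\subsection{Speed and entropy dissipation}
The inequality \eqref{eqtwo2} below is a form of a result of \cite{NS}. We include the proof.

\begin{lemma}[Two-point comparison]\label{lemtwo}
Let $\mu\ll\rho$ be probability measures, and let $\xi\in L^2(\mu)\cap L^2(\rho)$. Then
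\begin{equation}\label{eqtwo1}
(\mu(\xi)-\rho(\xi))^2\le2H(\mu|\rho)\left(\tfrac13\mu(\xi^2)+\tfrac23\rho(\xi^2)\right).
\end{equation}
If $\mu(\xi^2)\le1$ and $\rho(\xi^2)\le1$, then
\begin{equation}\label{eqtwo2}
H(\mu|\rho)\ge\kl(\mu(\xi),\rho(\xi)).
\end{equation}
\end{lemma}
\begin{proof}
Let $x:=\mu(\xi)$ and $y:=\rho(\xi)$. We may assume that $x\ne y$. Put $r:=\dd\mu/\dd\rho$ and $\rho_s:=(1-s)\rho+s\mu$. We have $x-y=\int(\xi-\rho_s(\xi))(r-1)\dd\rho$. Taylor's formula for $r\log r$, followed by Cauchy-Schwarz, gives
\[H(\mu|\rho)=\int_0^1(1-s)\int\frac{(r-1)^2}{1-s+sr}\,\dd\rho\,\dd s\ge\int_0^1\frac{(1-s)(x-y)^2}{\Var_{\rho_s}(\xi)}\,\dd s.\]
For \eqref{eqtwo1}, bound the variance by $\rho_s(\xi^2)$, and apply Jensen's inequality to the density $2(1-s)$, whose mean is $1/3$. For \eqref{eqtwo2}, bound the variance by $1-(y+s(x-y))^2$. If $|y|<1$, the resulting integral equals $\kl(x,y)$ by Taylor's formula, since $\partial_x^2\kl(x,y)=1/(1-x^2)$. If $|y|=1$, the integral is infinite.
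\end{proof}

For a probability measure $\nu=h\pi$ with $h$ bounded, we will write
\[h_k:=P^kh,\qquad\nu_k:=\nu P^k,\qquad\bar\nu_k:=\tfrac12(\nu_k+\nu_{k+1}),\qquad H_k:=H(\nu_k|\pi).\]
By reversibility, $\nu_k=h_k\pi$. Define
\[\mu_k(\dd x,\dd y):=h_k(y)\Pi(\dd x,\dd y),\qquad\rho_k(\dd x,\dd y):=h_{k+1}(x)\Pi(\dd x,\dd y).\]
If $X_0\sim\nu$, these are the laws of $(X_{k+1},X_k)$ and $(X_{k+1},X_{k+2})$, respectively. Both have first marginal $\nu_{k+1}$. In particular $h_{k+1}(x)>0$ holds $\mu_k$-almost everywhere, so $\mu_k\ll\rho_k$, and
\begin{equation}\label{eqD}
D_k:=H(\mu_k|\rho_k)=\E\big(\log h_k(X_k)-\log h_{k+1}(X_{k+1})\big)=H_k-H_{k+1}.
\end{equation}
Hence $\sum_kD_k\le H_0$.

\begin{lemma}[Entropy cost of motion]\label{lemdiss}
Suppose that $\smax\le1$. Let $g$ be 1-Lipschitz, and put $m_k:=\nu_k(g)-\nu_{k+1}(g)$. Then $|m_k|\le1$, and
\begin{align}
D_k&\ge\kl(m_k,-m_{k+1}),\label{eqdiss1}\\
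D_k&\ge2W_1(\bar\nu_k,\bar\nu_{k+1})^2,\label{eqdiss2}\\
H_k-H_{k+N}&\ge(N+1)\,\Psi\left(\frac{W_1(\bar\nu_k,\bar\nu_{k+N})}{N+1}\right)\quad\text{for all }N\ge1.\label{eqdiss3}
\end{align}
\end{lemma}
\begin{proof}
The function $\xi(x,y):=g(y)-g(x)$ has mean $m_k$ under $\mu_k$, and mean $-m_{k+1}$ under $\rho_k$. Its second moments are at most $\nu_k(\hat\sigma^2)\le1$ and $\nu_{k+1}(\hat\sigma^2)\le1$, respectively. So $|m_k|\le1$, and \eqref{eqdiss1} follows from \eqref{eqtwo2}. From \eqref{eqtwo1} we get $2D_k\ge(m_k+m_{k+1})^2=4(\bar\nu_k(g)-\bar\nu_{k+1}(g))^2$. Taking the supremum over $g$ gives \eqref{eqdiss2}.

For \eqref{eqdiss3}, let $z:=(m_{k+N}-m_k)/2\in[-1,1]$. Since $\kl(z,z)=0$, we have
\[H_k-H_{k+N}\ge\kl(z,z)+\sum_{i=k}^{k+N-1}\kl(m_i,-m_{i+1}).\]
The first arguments of these $N+1$ terms add up to $G:=\bar\nu_k(g)-\bar\nu_{k+N}(g)$, and the second arguments add up to $-G$. By joint convexity, the sum is at least $(N+1)\Psi(|G|/(N+1))$. Now take the supremum over $g$.
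\end{proof}

The next lemma bounds the speed of an exponentially tilted measure. It also makes no use of curvature.

\begin{lemma}[Speed of a tilted measure]\label{lemtilt}
Suppose that $\smax\le1$. Let $f$ be bounded and 1-Lipschitz, let $\lambda>0$, and let $\nu$ have density $h=\e^{\lambda f}/\pi(\e^{\lambda f})$. Then, with $\theta:=\tanh(\lambda/2)$,
\[W_1(\nu_0,\nu_1)\le\theta,\qquad\text{and}\qquad\nu_0(f)-\nu_K(f)\le K\theta\quad\text{for all }K\ge1.\]
\end{lemma}
\begin{proof}
Put $w:=W_1(\nu_0,\nu_1)$, $\mu:=h(y)\Pi(\dd x,\dd y)$ and $\rho:=h(x)\Pi(\dd x,\dd y)$. Then
\[H(\mu|\rho)=\lambda(\nu_0(f)-\nu_1(f))\le\lambda w.\]
For $g\in\LL$, the function $g(y)-g(x)$ has means $\pm(\nu_0(g)-\nu_1(g))$ under $\mu$ and $\rho$, and second moments at most $1$. So \eqref{eqtwo2} gives $\Psi(w)\le\lambda w$, which means that $w\le\theta$.

Now let $m_k:=\nu_k(f)-\nu_{k+1}(f)$. We have just seen that $m_0\le\theta$. For $K\ge2$,
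\begin{equation}\label{eqtiltup}
H_0-H_{K-1}=\lambda\big(\nu_0(f)-\nu_{K-1}(f)\big)-H(\nu_{K-1}|\nu_0)\le\lambda\sum_{k=0}^{K-2}m_k.
\end{equation}
On the other hand, \eqref{eqDV} on $\{-1,1\}$, the inequality $\log s\le s-1$, and the identity $\cosh\lambda-1=\theta\sinh\lambda$ show that
\[\kl(x,-y)\ge\lambda x-\log(\cosh\lambda-y\sinh\lambda)\ge\lambda x+(y-\theta)\sinh\lambda.\]
By \eqref{eqdiss1}, it follows that $D_k\ge\lambda m_k+(m_{k+1}-\theta)\sinh\lambda$. Summing over $0\le k\le K-2$ and comparing with \eqref{eqtiltup}, we obtain $\sum_{k=1}^{K-1}(m_k-\theta)\le0$. Together with $m_0\le\theta$, this is the second claim.
\end{proof}

\subsection{Concentration under the stationary distribution}
\begin{proof}[Proof of Theorem \ref{thmcube}]
It suffices to consider $\lambda>0$. By \eqref{eqdiam}, the functions in $\LL$ are uniformly bounded. They are equicontinuous and $\Omega$ is separable, so every sequence in $\LL$ has a pointwise convergent subsequence. By dominated convergence, the limit lies in $\LL$, and the supremum
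\[\Lambda(\lambda):=\sup_{g\in\LL}\log\pi(\e^{\lambda g})\]
is attained. Let $f$ be a maximiser, and let $\nu$ have density proportional to $\e^{\lambda f}$. The set $\LL$ is convex. Differentiating along the segment from $f$ to any $g\in\LL$, we find $\nu(g)\le\nu(f)$. Hence
\[W:=W_1(\nu,\pi)=\nu(f).\]
By \eqref{eqcontr}, $\nu_K(f)\le(1-\kappa_K)W$. So Lemma \ref{lemtilt} gives $\kappa_KW\le K\tanh(\lambda/2)$. Moreover $W_1(\nu_{Kj},\pi)\to0$ as $j\to\infty$, so the same lemma gives
\[W\le\sum_{k\ge0}W_1(\nu_k,\nu_{k+1})\le\ksum\tanh(\lambda/2).\]
Thus $\nu(f)\le\tau\tanh(\lambda/2)$. For $0\le\lambda'<\lambda$, convexity of $s\mapsto\log\pi(\e^{sf})$ now yields
\[\Lambda(\lambda)-\Lambda(\lambda')\le\log\pi(\e^{\lambda f})-\log\pi(\e^{\lambda'f})\le(\lambda-\lambda')\,\tau\tanh(\lambda/2).\]
We sum this over a partition of $[0,\lambda]$, and let the mesh tend to zero. This gives
\[\Lambda(\lambda)\le\tau\int_0^\lambda\tanh(s/2)\,\dd s=2\tau\log\cosh(\lambda/2)\le\tau\lambda^2/4.\]
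The tail bound follows by Chernoff's method.
\end{proof}

Lemma \ref{lemdiss} controls the averaged measures $\bar\nu_k$. The following variant of Herbst's argument removes the averaging.

\begin{lemma}\label{lemherbst}
Suppose that $\smax\le1$ and $\Omega$ is bounded. If $W_1(\bar\nu_0,\pi)^2\le TH_0/2$ for every $\nu$ with bounded density, then $\log\pi(\e^{\lambda f})\le(T+2)\lambda^2/8$ for all $f\in\LL$ and $\lambda\in\R$.
\end{lemma}
\begin{proof}
It suffices to consider $\lambda>0$. Let $F(\lambda):=\log\pi(\e^{\lambda f})$, and let $\nu$ have density proportional to $\e^{\lambda f}$. Then $H_0=\lambda F'(\lambda)-F(\lambda)$. By Lemma \ref{lemtilt} and $\tanh(\lambda/2)\le\lambda/2$,
\[F'(\lambda)=\bar\nu_0(f)+\tfrac12\big(\nu_0(f)-\nu_1(f)\big)\le\sqrt{TH_0/2}+\lambda/4.\]
Put $v:=(T+2)/4$. Since $F$ grows at most linearly, if the claim failed then $F(\lambda)-v\lambda^2/2$ would have a positive maximum over $[0,\infty)$ at some $\lambda>0$. At that point $F'(\lambda)=v\lambda$ and $H_0<v\lambda^2/2$. The displayed inequality then gives $T+1\le\sqrt{T(T+2)}$, which is false.
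\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprofile}]
Some $a_k$ is less than $1$. So $\Omega$ is bounded, and $W_1(\bar\nu_{Nkj},\pi)\to0$ as $j\to\infty$ for every $\nu$ with bounded density. By \eqref{eqcontr}, the sequence
\[u_j:=\frac{W_1(\bar\nu_{Nj},\bar\nu_{N(j+1)})}{N+1}\]
is admissible. Inequality \eqref{eqdiss3}, the triangle inequality, and $W_1(\nu_0,\bar\nu_0)\le1/2$ give
\[H_0\ge(N+1)\sum_j\Psi(u_j),\qquad(N+1)\sum_ju_j\ge W_1(\nu,\pi)-\tfrac12.\]
Let $A$ be the event in \eqref{eqtail}. We may assume that $\pi(A)>0$, and take $\nu:=\pi(\cdot\,|A)$. Then $W_1(\nu,\pi)\ge\nu(f)-\pi(f)>(N+1)t+\frac12$, so $\sum_ju_j>t$. Therefore $-\log\pi(A)=H_0\ge(N+1)I_a(t)$, which is \eqref{eqtail}.

For \eqref{eqgauss}, let $\nu$ again have any bounded density, and put $s_k:=W_1(\bar\nu_k,\bar\nu_{k+1})$. For each $0\le r<N$, the sequence $(s_{r+Nj})_{j\ge0}$ is admissible. By Cauchy-Schwarz and \eqref{eqdiss2},
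\[W_1(\bar\nu_0,\pi)^2\le\Big(\sum_ks_k\Big)^2\le N\sum_{r=0}^{N-1}\Big(\sum_js_{r+Nj}\Big)^2\le NT_a\sum_ks_k^2\le\frac{NT_aH_0}2.\]
Now apply Lemma \ref{lemherbst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmix}]
Let $K:=\tmix\ge1$. For any $x,y$, we can couple $X\sim P_x^K$ and $Y\sim P_y^K$ so that $\PP(X=Y)\ge1/2$. Then $d(x,y)/2\le\E(d(x,X)+d(y,Y))\le2K$, so $\Omega$ is bounded. By \eqref{eqDobr}, $H_{Kj}\le r^{2j}H_0$, where $r:=2^{-1/2}$. In particular, $\nu_k\to\pi$ in total variation, and hence in $W_1$.

Put $\Delta_j:=H_{Kj}-H_{K(j+1)}$. Summation by parts gives
\[\sum_{j\ge0}r^{-j}\Delta_j=H_0+(1-r)\sum_{j\ge1}r^{-j}H_{Kj}\le(1+r)H_0.\]
Using \eqref{eqdiss2}, and Cauchy-Schwarz first within blocks of length $K$ and then across blocks, we get
\[W_1(\bar\nu_0,\pi)^2\le\frac K2\Big(\sum_j\sqrt{\Delta_j}\Big)^2\le\frac K2\cdot\frac{1+r}{1-r}H_0\le\frac{6KH_0}2.\]
Lemma \ref{lemherbst} gives $\log\pi(\e^{\lambda f})\le K\lambda^2$ for $f\in\LL$, and the tail bound follows.
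\end{proof}

\subsection{Optimality}
We realise a given admissible sequence as the speed of a birth and death chain.

\begin{proof}[Proof of Theorem \ref{thmopt}]
The upper bounds on $p_N(t)$ and $v_N$ are given by Theorem \ref{thmprofile}. For the lower bound on $p_N(t)$, we may assume that $I_a(t)<\infty$. Fix an admissible $u$ with $\sum_ju_j>t$ and $\sum_j\Psi(u_j)<\infty$. Then $\sup_ju_j<1$. Choose an integer $L$ with $\sum_{j<L}u_j>t$.

\emph{Step 1: a smooth speed function.} Let $\alpha:=\inf_ka_k^{1/k}\in(0,1)$. The sequence $(\alpha^j)_j$ is admissible. For small $\epsilon>0$, set $u_j':=\e^{-\epsilon j}(u_j+\epsilon\alpha^j)$. Take a smooth probability density $\varphi$ supported in $[0,\epsilon]$, and define
\[U(r):=\int u'_{\lfloor r+s\rfloor}\varphi(s)\,\dd s,\qquad z(r):=\int_0^rU(s)\,\dd s\qquad(r\ge0).\]
Then $U$ is smooth and positive, and
\begin{equation}\label{eqU}
U(r+k)\le\e^{-\epsilon k}a_kU(r)\qquad\text{for all $r\ge0$ and integers $k\ge1$.}
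\end{equation}
For small $\epsilon$, we have $\sup U<c:=1-\epsilon$ and $\ell:=z(L)>t$. By bounded convergence,
\begin{equation}\label{eqcost}
A_\epsilon:=\int_0^LU(r)\log\frac{c+U(r)}{c-U(r)}\,\dd r\longrightarrow\sum_{j<L}\Psi(u_j)\qquad\text{as }\epsilon\to0.
\end{equation}
Fix such an $\epsilon$. The constants in the $O(\cdot)$ terms below may depend on everything chosen so far, but not on $N$ or on the state.

\emph{Step 2: the chain.} Define $b$ by $b(z(r))=U(r)$ for $0\le r\le3L+1$. Extend it to a $C^2$ function on $\R$ with bounded derivatives, and with values in a compact subset of $(0,c)$. On $[0,3L+1]$ we have
\begin{equation}\label{eqode}
z'=b(z),\qquad(\log U)'=b'(z).
\end{equation}
For $x\in\ZZ$, let $p_x:=(c+b(x/N))/2$ and $q_x:=(c-b(x/N))/2$. Let $n:=\lfloor N\ell\rfloor$ and $\Omega:=\{0,\ldots,n\}$. From $x$, the chain moves to $x+1$ with probability $p_x$ if $x<n$, and to $x-1$ with probability $q_x$ if $x>0$. Otherwise it stays at $x$. This chain is reversible, and $\smax\le1$.

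\emph{Step 3: its curvature.} For $g:\Omega\to\R$, let $\nabla g(x):=g(x+1)-g(x)$ if $0\le x<n$, and $\nabla g(x):=0$ otherwise. For $0\le x<n$,
\[\nabla Pg(x)=q_x\nabla g(x-1)+(1-p_x-q_{x+1})\nabla g(x)+p_{x+1}\nabla g(x+1).\]
The three coefficients are defined for all $x\in\ZZ$. They are positive for large $N$, because $c<1$. Their sum is
\[1+b\left(\frac{x+1}N\right)-b\left(\frac xN\right)=\exp\left(\frac{b'(x/N)}N+O(N^{-2})\right).\]
After division by this sum, they are the transition probabilities of a nearest neighbour chain $(Y_i)$ on $\ZZ$, whose mean increment at $x$ is $b(x/N)+O(1/N)$. We iterate the identity for a 1-Lipschitz $g$, and use $|\nabla g|\le\mathbf 1_{[0,n)}$. By Kantorovich duality, for $1\le k\le2L+1$ this gives
\begin{equation}\label{eqFK}
1-\kappa_{Nk}\le\max_{0\le x<n}\E_x\left[\exp\left(\frac1N\sum_{i<Nk}b'(Y_i/N)+O(1/N)\right)\mathbf 1_{\{Y_{Nk}<n\}}\right].
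\end{equation}
Write $x/N=z(r)$, with $r\in[0,L]$. The martingale part of $Y$ has increments bounded by $2$. So Doob's inequality, Gronwall's lemma and \eqref{eqode} give
\[\E_x\max_{i\le Nk}|Y_i/N-z(r+i/N)|=O(N^{-1/2}).\]
The exponent in \eqref{eqFK} is bounded. By the last estimate and \eqref{eqode}, its difference from $\log(U(r+k)/U(r))$ tends to zero in probability, uniformly in $x$. In view of \eqref{eqU} and $a_k>0$, we get $1-\kappa_{Nk}\le a_k$ for $1\le k\le L$, once $N$ is large.

If $L+1\le k\le2L+1$, then $z(r+k)\ge z(L+1)>\ell$. Hence $\PP_x(Y_{Nk}<n)\to0$ uniformly in $x$, and $1-\kappa_{Nk}\le\alpha^k$ for large $N$. Every integer $k>L$ is a sum of integers from $[L+1,2L+1]$. By \eqref{eqcontr}, we conclude that $1-\kappa_{Nk}\le\alpha^k\le a_k$ for all $k>L$. So \eqref{eqhyp} holds for all large $N$.

\emph{Step 4: its stationary distribution.} The ratios $\pi(x+1)/\pi(x)=p_x/q_{x+1}$ are bounded below by a constant larger than $1$. Thus $\pi(n)$ is bounded away from zero, and the mean of $\pi$ is $n-O(1)$. A Riemann sum and the substitution $y=z(r)$ give
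\[\log\frac{\pi(n)}{\pi(0)}=N\int_0^\ell\log\frac{c+b(y)}{c-b(y)}\,\dd y+O(1)=NA_\epsilon+O(1).\]
For $f(x):=-x$, we have $f(0)-\pi(f)=N\ell-O(1)$, which exceeds $(N+1)t+\frac12$ for large $N$. Hence $p_N(t)\ge\pi(0)=\exp(-NA_\epsilon-O(1))$. We let $N\to\infty$, then let $\epsilon\to0$ using \eqref{eqcost}, and finally optimise over $u$. This gives $\liminf_NN^{-1}\log p_N(t)\ge-I_a(t)$.

\emph{Step 5: the Gaussian constant.} Chernoff's bound gives $p_N(t)\le\exp(-N^2t^2/(2v_N))$. Therefore $\limsup_NN/v_N\le2I_a(t)/t^2$ for every $t>0$. Let $u$ be admissible with $\sum_ju_j=1$. Then $I_a(t)\le\sum_j\Psi(su_j)$ for all $s>t$, so $\limsup_{t\to0}I_a(t)/t^2\le2\sum_ju_j^2$. Optimising over $u$, we obtain $\limsup_NN/v_N\le4/T_a$.
\end{proof}

\subsection{Variable step size and local dimension}
For a bounded function $h$, which may change sign, put $h_k:=P^kh$ and $\|h\|_*:=\sup_{g\in\LL}\pi(hg)$. This is a seminorm, and $\|h_K\|_*\le(1-\kappa_K)\|h\|_*$ by reversibility. If $\nu=h\pi$ is a probability measure, then $\|h\|_*=W_1(\nu,\pi)$ and $\|h_k-h_{k+2}\|_*=W_1(\nu_k,\nu_{k+2})$.

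\begin{lemma}\label{lemweights}
If $\kappa_K>0$, there are numbers $c_k\in[0,2]$ with $\sum_kc_k^2\le\tau_K$, such that every bounded $h$ satisfies
\[\|h\|_*\le\sum_{k\ge0}c_k\|h_{2k}-h_{2k+2}\|_*.\]
\end{lemma}
\begin{proof}
Let $\beta:=(1-\kappa_K)^2$ and $c_k:=(1+\beta)\beta^{\lfloor k/K\rfloor}$. Then $\sum_kc_k^2=K(1+\beta)/(1-\beta)\le\tau_K$. The numbers $x_j:=\|h_{2Kj}\|_*$ satisfy $x_j\le\beta^jx_0$, so
\[\sum_{j\ge0}\beta^j(x_j-x_{j+1})=x_0-(1-\beta)\sum_{j\ge1}\beta^{j-1}x_j\ge\frac{x_0}{1+\beta}.\]
To conclude, use $x_j-x_{j+1}\le\sum_{k=Kj}^{Kj+K-1}\|h_{2k}-h_{2k+2}\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbern}]
Let $\nu$ have a bounded density. The densities $h_k$ are uniformly bounded, so $W^*:=\sup_kW_1(\nu_k,\pi)$ is finite. For all $k$, we have $\nu_k(S)\le\bar S:=\pi(S)+\|S\|_{\Lip}W^*$. We claim that
\begin{equation}\label{eqlocal}
W_1(\nu_k,\nu_{k+2})\le\sqrt{5\bar SD_k}+\tfrac23BD_k.
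\end{equation}
Let $g\in\LL$. In case (i), it suffices to apply \eqref{eqtwo1} to $\mu_k$, $\rho_k$ and $g(y)-g(x)$.

In case (ii), take $\xi(x,y):=g(y)-Pg(x)$. The measures $\mu_k$ and $\rho_k$ have the same first marginal, so $\mu_k(\xi)-\rho_k(\xi)=\nu_k(g)-\nu_{k+2}(g)$. Also $\rho_k(\xi^2)\le\nu_{k+1}(S)\le\bar S$. Let $\xi_1$ be $\xi$ clipped to $[-2B,2B]$, let $\xi_2:=\xi-\xi_1$, and put $v:=\rho_k(\xi_1^2)$. Since $\xi_1\xi_2\ge0$, we have $\rho_k(\xi_2^2)\le\bar S-v$.

We also have $\mu_k(\xi_2^2)\le\bar S$. Indeed, if $B=\sigma_\infty$, then $\xi_2=0$ holds $\Pi$-almost everywhere. If $B=\sup_xJ(x)$, then
\[|\xi(x,y)+\xi(y,x)|=|(g-Pg)(x)+(g-Pg)(y)|\le2B.\]
So $|\xi_2(x,y)|\le|\xi(y,x)|$, and the second moment of $\xi(y,x)$ under $\mu_k$ is at most $\nu_k(S)$.

For $\lambda>0$ with $2B\lambda<3$, Bernstein's bound on the Laplace transform reads
\[\log\rho_k(\e^{\lambda\xi_1})\le\lambda\rho_k(\xi_1)+\frac{\lambda^2v}{2(1-2B\lambda/3)}.\]
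Inserting this in \eqref{eqDV} and optimising over $\lambda$ gives $\mu_k(\xi_1)-\rho_k(\xi_1)\le\sqrt{2vD_k}+\frac23BD_k$. By \eqref{eqtwo1}, $\mu_k(\xi_2)-\rho_k(\xi_2)\le\sqrt{2(\bar S-2v/3)D_k}$. By Cauchy-Schwarz, $\sqrt v+\sqrt{\bar S-2v/3}\le\sqrt{5\bar S/2}$. This proves \eqref{eqlocal}.

Now apply Lemma \ref{lemweights} to each $h_i$, and use \eqref{eqlocal}, Cauchy-Schwarz, and $\sum_kD_k\le H_0$. We obtain
\[W^*\le\sqrt{5\tau_KH_0\big(\pi(S)+\|S\|_{\Lip}W^*\big)}+\tfrac43BH_0.\]
For nonnegative numbers, $x\le\sqrt{A_1+A_2x}+A_3$ implies $x\le\sqrt{A_1}+A_2+2A_3$, since otherwise $(x-A_3)^2\ge x(x-2A_3)>A_1+A_2x$. Therefore
\[W_1(\nu,\pi)\le\sqrt{5\tau_K\pi(S)H_0}+\big(5\tau_K\|S\|_{\Lip}+3B\big)H_0.\]
If the event $A$ in the theorem has positive probability, take $\nu:=\pi(\cdot\,|A)$. The last inequality forces $-\log\pi(A)=H_0>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmom}]
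We use an $L^q$ norm in place of the entropy. Assume that $\|\hat\sigma\|_p<\infty$. Let $q:=p/(p-1)\in(1,2]$, and let $h$ be bounded with $\|h\|_q\le1$. Then $\|h_k\|_q\le1$ for all $k$. Fix $k$, and put
\[\delta(x,y):=h_k(y)-h_{k+1}(x),\qquad z_s:=(1-s)h_{k+1}(x)+sh_k(y).\]
Since $\int\delta(x,y)P(x,\dd y)=0$, Taylor's formula gives
\[\Delta_k:=\|h_k\|_q^q-\|h_{k+1}\|_q^q=q(q-1)\int\!\!\int_0^1(1-s)\delta^2|z_s|^{q-2}\,\dd s\,\dd\Pi,\]
where the integrand is zero if $\delta=0$. For $g\in\LL$, we have $\pi((h_k-h_{k+2})g)=\int\delta(x,y)(g(y)-g(x))\,\dd\Pi$. By Cauchy-Schwarz for the probability measure $2(1-s)\,\dd s\,\dd\Pi$,
\[\|h_k-h_{k+2}\|_*^2\le\frac{2\Delta_k}{q(q-1)}\int\!\!\int_0^12(1-s)|z_s|^{2-q}d(x,y)^2\,\dd s\,\dd\Pi.\]
We have $|z_s|^{2-q}\le(1-s)^{2-q}|h_{k+1}(x)|^{2-q}+s^{2-q}|h_k(y)|^{2-q}$. H\"older's inequality gives $\pi(|h_i|^{2-q}\hat\sigma^2)\le\|\hat\sigma\|_p^2$ for every $i$. So the last double integral is at most $2\|\hat\sigma\|_p^2/(3-q)$. Since $q(3-q)\ge2$ and $1/(q-1)=p-1$, we get
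\[\|h_k-h_{k+2}\|_*^2\le2(p-1)\|\hat\sigma\|_p^2\,\Delta_k.\]
As $\sum_k\Delta_k\le1$, Lemma \ref{lemweights} and Cauchy-Schwarz give
\[\pi\big(h(f-\pi(f))\big)\le\|h\|_*\le\sqrt{2(p-1)\tau_K}\,\|\hat\sigma\|_p.\]
Taking the supremum over $h$ completes the proof.
\end{proof}

\subsection{Concentration for MCMC empirical averages}
\begin{proof}[Proof of Theorem \ref{thmmcmc}]
We may assume that $f\in\LL$. By \eqref{eqdiam} and the contraction of $P^K$, the series $g:=\sum_{j\ge0}P^{Kj}f$ converges uniformly. The function $g$ is $(1/\kappa_K)$-Lipschitz, so $|g-Pg|\le1/\kappa_K$. Moreover $f=g-P^Kg=\sum_{k<K}P^k(g-Pg)$.

Let $\phi$ be real with $\|\phi\|_2=1$. Put $\EE:=\langle\phi,\phi-P\phi\rangle_\pi$ and $\phi_k:=P^k\phi$. By the spectral theorem, $\langle\phi_k,\phi_k-P\phi_k\rangle_\pi\le\EE$ and $1-\|\phi_k\|_2^2\le2k\EE$. Hence $P^k(\phi^2)=\phi_k^2+R_k$, with $R_k\ge0$ and $\pi(R_k)\le2k\EE$. By Cauchy-Schwarz and $\smax\le1$,
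\[\pi\big(\phi_k^2(g-Pg)\big)=\frac12\int(\phi_k(x)-\phi_k(y))(\phi_k(x)+\phi_k(y))(g(x)-g(y))\,\dd\Pi\le\frac{\sqrt{2\EE}}{\kappa_K}.\]
Summing over $k<K$, we obtain, with $c:=(K-1)\tau_K$,
\[\pi(\phi^2f)=\sum_{k<K}\pi\big(P^k(\phi^2)(g-Pg)\big)\le\tau_K\sqrt{2\EE}+c\,\EE.\]
For $\lambda\ge0$ with $c\lambda<1$, it follows that $\lambda\pi(\phi^2f)\le\EE+\Theta$, where $\Theta:=\lambda^2\tau_K^2/(2(1-c\lambda))$. Thus
\[\langle\phi,P\phi\rangle_\pi\le\pi\big((1+\Theta-\lambda f)\phi^2\big)\le\e^\Theta\pi(\e^{-\lambda f}\phi^2).\]
By homogeneity this holds for all real $\phi\in L^2(\pi)$. The operator $Q:=\e^{\lambda f/2}P\e^{\lambda f/2}$ is self-adjoint and preserves positivity, so its norm is at most $\e^\Theta$. By Theorem \ref{thmcube} and $\tau_K\ge1$, we also have $\pi(\e^{\lambda f})\le\e^\Theta$. Therefore
\[\E\exp\Big(\lambda\sum_{i=1}^nf(X_i)\Big)=\langle\e^{\lambda f/2},Q^{n-1}\e^{\lambda f/2}\rangle_\pi\le\e^{n\Theta}.\]
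Markov's inequality with $\lambda=t/(\tau_K^2+ct)$ gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} N. Alon, R. Boppana and J. Spencer (1998). An asymptotic isoperimetric inequality. \emph{Geom. Funct. Anal.} 8, 411--436.
\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez (2024). Entropy and curvature: beyond the Peres-Tetali conjecture. arXiv:2401.17148.
\bibitem{Chatterjee} S. Chatterjee (2005). \emph{Concentration inequalities with exchangeable pairs}. Ph.D. thesis, Stanford University.
\bibitem{Dechant} A. Dechant (2021). Minimum entropy production, detailed balance and Wasserstein distance for continuous-time Markov processes. arXiv:2110.01141.
\bibitem{DLM} P. Del Moral, M. Ledoux and L. Miclo (2003). On contraction properties of Markov kernels. \emph{Probab. Theory Related Fields} 126, 395--420.
\bibitem{DGW} H. Djellout, A. Guillin and L. Wu (2004). Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32, 2702--2732.
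\bibitem{ELL} R. Eldan, J. R. Lee and J. Lehec (2016). Transport-entropy inequalities and curvature in discrete-space Markov chains. arXiv:1604.06859.
\bibitem{FathiShu} M. Fathi and Y. Shu (2018). Curvature and transport inequalities for Markov chains in discrete spaces. \emph{Bernoulli} 24, 672--698.
\bibitem{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant (2015). Sharp lower bounds for the asymptotic entropy of symmetric random walks. \emph{Groups Geom. Dyn.} 9, 711--735.
\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao (2009). Transportation-information inequalities for Markov processes. \emph{Probab. Theory Related Fields} 144, 669--695.
\bibitem{JMR} J. Jost, F. M\"unch and C. Rose (2019). Liouville property and non-negative Ollivier curvature on graphs. arXiv:1903.10796.
\bibitem{JoulinOllivier} A. Joulin and Y. Ollivier (2010). Curvature, concentration and error estimates for Markov chain Monte Carlo. \emph{Ann. Probab.} 38, 2418--2442.
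\bibitem{LLP} D. A. Levin, M. J. Luczak and Y. Peres (2010). Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} 146, 223--265.
\bibitem{Luczak} M. J. Luczak (2008). Concentration of measure and mixing for Markov chains. In \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proceedings.
\bibitem{LyonsZheng} T. J. Lyons and W. Zheng (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271.
\bibitem{Marton} K. Marton (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24, 857--866.
\bibitem{Monmarche} P. Monmarch\'e (2026). Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.
\bibitem{Munch} F. M\"unch (2023). Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality. Preprint.
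\bibitem{NS} T. Nishiyama and I. Sason (2020). On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications. \emph{Entropy} 22, 563.
\bibitem{Ollivier} Y. Ollivier (2009). Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256, 810--864.
\bibitem{OttoVillani} F. Otto and C. Villani (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 361--400.
\bibitem{Paulin} D. Paulin (2016). Mixing and concentration by Ricci curvature. \emph{J. Funct. Anal.} 270, 1623--1662. Numbering as in arXiv:1404.2802.
\bibitem{Pedrotti} F. Pedrotti (2026). Entropy-Wasserstein regularization, defective local concentration and a cutoff criterion beyond non-negative curvature. arXiv:2601.13259.
\end{thebibliography}

\end{document}
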